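\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
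\DeclareMathOperator{\age}{age}

\title{The Integral Orbifold Chow Ring of Toric Stack Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Jiang computed the rational orbifold Chow ring of a toric stack bundle over a smooth variety. We prove a formula which holds with integer coefficients, for every simplicial fan, over every smooth separated Deligne-Mumford stack, and with fibres that may degenerate along a simple normal crossings divisor. It applies to every smooth log crepant compactification of a torsor under a split torus. For bundles with complete fibre over a variety, and with rational coefficients, we also remove the restriction on the structure group.
\end{abstract}

\section{Introduction}

The orbifold cohomology ring of Chen and Ruan \cite{CR} has an algebraic counterpart with integer coefficients, the orbifold Chow ring $A^*_{orb}$ of \cite{AGV}. Let $\bS=(N,\Sigma,\beta)$ be a stacky fan with ray vectors $b_1,\dots,b_n$, and let $M=\Hom(N,\Z)$. Borisov, Chen and Smith \cite{BCS} described the rational orbifold Chow ring of the toric stack $\cX(\bS)$ by means of the deformed group ring $\Q[N]^{\Sigma}$. This ring has a basis element $y^c$ for each $c\in N$ lying over the support $|\Sigma|$. The product $y^cy^{c'}$ is $y^{c+c'}$ if $c$ and $c'$ lie over a common cone, and is zero otherwise. Jiang \cite{J} twisted $\cX(\bS)$ by a principal torus bundle over a smooth variety $B$. For the resulting toric stack bundle $\cX\to B$ he proved
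\begin{equation}\label{jiang}
A^*_{orb}(\cX)_{\Q}\cong
\frac{A^*(B)\otimes\Q[N]^{\Sigma}}
{\big(c_1(\xi_\theta)-\sum_{i=1}^n\theta(b_i)y^{b_i}:\theta\in M\big)},
\end{equation}
where the $\xi_\theta$ are the line bundles associated to the twist. (Our sign convention for them is opposite to his.)

In this paper we find the form that (\ref{jiang}) takes over $\Z$, for an arbitrary simplicial fan, over a stacky base, and without local triviality. Two small examples show what has to change. The bundle $[\mathbb{P}^1/\mu_2]\to B\mu_2$ has twisted sectors of age $1/2$, although neither its base nor its fibre does. So over a stacky base the exponent $c$ must range over $N_\Q$. Next, let $D\subset B$ be a smooth divisor. The blow-up of $B\times\mathbb{P}^1$ along $D\times 0$ is a family of toric curves degenerating over $D$, and its Chow group has $A^*(D)$ as a summand. So the coefficients of $y^c$ must be taken in a ring which depends on $c$.

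We state the result here when $N$ is a lattice. Let $\cB$ be a smooth separated Deligne-Mumford stack with a simple normal crossings divisor $D_1+\dots+D_r$, and let $s_j$ be the canonical section of $\cO(D_j)$. Fix a torsor on $\cB$ under $T=N\otimes\Cx$, with associated line bundles $\xi_\theta$. Fix also a surjection $\phi=(\phi_1,\dots,\phi_r):N\to\Z^r$ with $\phi_j(b_i)\geq0$, and isomorphisms $\xi_{\phi_j}\cong\cO(D_j)$. On the associated bundle with fibre $\cX(\bS)$, the character $\chi^{\phi_j}$ is a section of $\cO(D_j)$. The equations
$$\chi^{\phi_j}=s_j\qquad(1\le j\le r)$$
cut out a smooth stack $\cX$, which we call a \emph{toric stack fibration} over $\cB$. For $r=0$ it is a toric stack bundle. In general $\cX\to\cB$ need not be flat.

For $c\in N_\Q\cap|\Sigma|$ let $D_c$ be the intersection of the $D_j$ with $\phi_j(c)>0$, the empty intersection being $\cB$. Let $I(c)$ be the union of those components of the inertia stack of $D_c$ on which the automorphism acts on every $\xi_\theta$ by $\exp(2\pi\sqrt{-1}\,\theta(c))$. Define
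$$R=\bigoplus_{c\in N_\Q\cap|\Sigma|}A^*(I(c))\,y^c,$$
with multiplication
$$\alpha y^c\cdot\alpha'y^{c'}=
\begin{cases}(\alpha\star\alpha')\,y^{c+c'}&\text{if $c$ and $c'$ lie in a common cone,}\\
0&\text{otherwise.}\end{cases}$$
Here $\alpha$ and $\alpha'$ are restricted to the inertia stack of the stratum $D_{c+c'}$, and $\star$ is the orbifold product of that stratum. If $c=\sum q_ib_i$ in its minimal cone, then $\alpha y^c$ has degree $\sum q_i$ plus the degree of $\alpha$ in $A^*_{orb}(D_c)$. Let $\cI\subset R$ be the ideal generated by the \emph{linear relations}
\begin{equation}\label{lin}
c_1(\xi_\theta)-\sum_{i=1}^n\theta(b_i)\,y^{b_i}\qquad(\theta\in M)
\end{equation}
and the \emph{Gysin relations}
\begin{equation}\label{gys}
(\iota_{j*}\gamma)\,y^c-\sum_i\phi_j(b_i)\,\gamma\,y^{c+b_i}
\qquad\big(\phi_j(c)=0,\ \gamma\in A^*(I(c)\cap D_j)\big).
\end{equation}
In (\ref{gys}), $\iota_j$ is the inclusion of the smooth divisor $I(c)\cap D_j$ in $I(c)$. The sum is over the $b_i$ which have $\phi_j(b_i)>0$ and lie in a common cone with $c$.

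\begin{thm}\label{main}
For every toric stack fibration $\cX\to\cB$ as above, there is an isomorphism of $\Q$-graded rings, with integer coefficients,
$$A^*_{orb}(\cX)\cong R/\cI.$$
\end{thm}

Nothing is assumed about the support of the fan, and the isotropy groups of $\cB$ may be nonabelian. The full statement is Theorem \ref{general}. There $N$ may have torsion, the twist may involve an arbitrary banded gerbe, and the fan may differ over different components of a stratum. With this last freedom the proper fibrations can be recognized without reference to a fan.

\begin{thm}\label{intrinsic}
Let $f:\cX\to\cB$ be a proper morphism of smooth separated Deligne-Mumford stacks. Let $E\subset\cX$ and $D\subset\cB$ be simple normal crossings divisors such that $f$ restricts to a $(\Cx)^d$-torsor $\cX\setminus E\to\cB\setminus D$, where $d\geq0$. Suppose that $f$ is log crepant, in the sense that wedge product with the invariant relative volume form extends to an isomorphism $f^*K_\cB(D)\cong K_\cX(E)$. Then $f$ is a toric stack fibration in the sense of Definition \ref{fibration}, so $A^*_{orb}(\cX)$ is given by Theorem \ref{general}.
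\end{thm}

For $d=0$ this includes root stacks, weighted blow-ups of strata, and all smooth logarithmic modifications of $(\cB,D)$. In another direction, the transition functions of Jiang's bundles lie in a torus. Rationally and over a variety, this is not needed either.

\begin{thm}\label{anygroup}
Let $\Sigma$ be complete, let $B$ be a smooth variety, and let $\cX\to B$ be any \'etale locally trivial bundle with fibre $\cX(\bS)$. Let $W$ be the finite symmetry group of $\bS$, and $\widetilde B\to B$ the splitting space with its line bundles $\xi_\theta$, as defined in Section 6.2. Then
$$A^*_{orb}(\cX)_\Q\cong
\left(\frac{A^*(\widetilde B)\otimes\Q[N]^{\Sigma}}
{\big(c_1(\xi_\theta)-\sum_i\theta(b_i)y^{b_i}:\theta\in M\big)}\right)^{W}.$$
\end{thm}

We do not obtain a common generalization of Theorems \ref{main} and \ref{anygroup}. In particular, we do not treat isotropy groups of the base that act on the fibres by automorphisms outside the torus.

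The closest earlier results are the following. Jiang and Tseng \cite{JT2} proved the cohomological form of (\ref{jiang}) for semi-projective fibres. Over a point, integral Chow rings of toric stacks were computed in \cite{I,Su}, and integral orbifold rings in \cite{GHK,JT1,CE}. Kuang, Liu, Webb and Xu \cite{KLWX} described the integral orbifold product on a quotient by a diagonalizable group in terms of the equivariant Chow rings of the fixed loci. They combined this with the formula of Arena and Obinna \cite{AO} to treat a weighted blow-up of a smooth variety along a smooth centre. Ordinary Chow rings of toric variety bundles are studied in \cite{SU,CMN}, and additive generators for logarithmic Chow rings are given in \cite{PRSS}. For the blow-up of one stratum, the relations (\ref{gys}) recover the usual blow-up relations, as in \cite{Ke,AO}. The main new points here are the stacky base, the degenerate fibres, and the fact that (\ref{lin}) and (\ref{gys}) give all the relations.

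To prove Theorem \ref{main} we show that each twisted sector of $\cX$ is cut out by equations of the same kind as $\cX$. We realize it as a torus torsor over the complement of some smooth divisors in an Artin stack $Y$, a multi-parameter deformation to the normal cone. The Chow group of $Y$ is a direct sum of Chow groups of strata of the base. Removing the divisors gives the Gysin relations, and passing to the torsor gives the linear ones. The computation for $Y$ uses the stratification argument of Atiyah and Bott \cite{AB}, in the spirit of \cite{BDP}. The count of exponents in the product follows \cite{BCS}.

Section 2 collects the intersection theory we need and defines the orbifold product on a gerbe. Section 3 constructs toric stack fibrations and finds their twisted sectors. Section 4 computes the ring, Section 5 gives examples, and Section 6 proves Theorems \ref{intrinsic} and \ref{anygroup}.

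All stacks are of finite type over $\C$ and have affine stabilizers. Chow rings are those of Kresch \cite{Kr}, with integer coefficients unless marked by $\Q$. We often omit restrictions and pullbacks from the notation. Simple normal crossings means that each $D_J=\bigcap_{j\in J}D_j$ is smooth of codimension $|J|$; it may be empty or disconnected. We write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$, and $e_i$ for the standard basis vectors.

\section{The Orbifold Product on a Gerbe.}

We use three facts about Chow rings of smooth stacks, all consequences of \cite[Theorem 2.1.12]{Kr}.
\begin{itemize}
\item[(A1)] The excision sequence is right exact, and pullback to a vector bundle is an isomorphism. A torsor under a split torus over $S$ has Chow ring $A^*(S)$ modulo the first Chern classes of the associated line bundles. If $G$ is diagonalizable with character group $\Lambda$, then $A^*(S\times BG)=A^*(S)\otimes\Sym\Lambda$.
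\item[(A2)] Let $g:Z\to S$ be finite and unramified, and let $p:S'\to S$ be a morphism. Suppose that $S$, $S'$, $Z$ and $Z'=Z\times_SS'$ are smooth, with projections $g':Z'\to S'$ and $p':Z'\to Z$. Then
$$p^*g_*\gamma=g'_*\big(c_{top}(p'^*N_g/N_{g'})\cdot p'^*\gamma\big).$$
\item[(A3)] Let $\iota:D\to S$ be a smooth divisor and $p:S'\to S$ a morphism of smooth stacks. Suppose that $F=p^{-1}(D)$ is a Cartier divisor $\sum a_iF_i$, with $a_i>0$ and with $\iota_i:F_i\to S'$ smooth divisors. Then
$$p^*\iota_*\gamma=\sum a_i\,\iota_{i*}(p|_{F_i})^*\gamma.$$
\end{itemize}
Fact (A2) is the excess intersection formula. In (A3) there is no excess, so $p^*\iota_*\gamma$ is the pushforward from $F$ of $\Delta_D^!([F]\times\gamma)$, where $\Delta_D$ is the diagonal of $D$. Substituting $[F]=\sum a_i[F_i]$ gives the formula.

Consider a stack of triples $(x,g,h)$, where $g$ and $h$ are automorphisms of $x$ generating a finite group $H$. Let $C\to\mathbb{P}^1$ be the $H$-cover with monodromies $g,h,(gh)^{-1}$. For a vector bundle $V$ put
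$$\Ob(V)=(V\otimes H^1(C,\cO_C))^H.$$
This functor is exact and commutes with pullback. If $g$ and $h$ act on a line bundle $L$ by $\ee(t)$ and $\ee(t')$, with $0\le t,t'<1$, then
\begin{equation}\label{obline}
\Ob(L)\cong L\ \text{ if }t+t'>1,\qquad \Ob(L)=0\ \text{ otherwise}.
\end{equation}
Indeed, the corresponding eigensheaf of the cover has degree $-\lceil t+t'\rceil$ on $\mathbb{P}^1$. For a smooth separated Deligne-Mumford stack $\cX$, let $p_1,p_2,\mu$ send $(x,g,h)$ to $(x,g)$, $(x,h)$, $(x,gh)$. The orbifold product on $A^*_{orb}(\cX)=A^*(I\cX)$ is
\begin{equation}\label{star}
\alpha\star\alpha'=\mu_*\big(p_1^*\alpha\cdot p_2^*\alpha'\cdot c_{top}(\Ob(T\cX))\big),
\end{equation}
and the grading is by codimension plus $\age(T\cX)$; see \cite{AGV,EJK}.

From now on $N$ is any finitely generated abelian group, and $c\mapsto\bar c$ is the map $N\to N_\Q$. As in \cite{J}, let $\beta:\Z^m\to N$, $e_i\mapsto b_i$, have finite cokernel. Its Gale dual $\Z^m\to\Lambda$, $e_i\mapsto u_i$, has kernel $M$. It gives a diagonalizable group $G=\Hom(\Lambda,\Cx)$ and a homomorphism
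$$u=(u_1,\dots,u_m):G\longrightarrow(\Cx)^m$$
with finite kernel and with cokernel $T=\Hom(M,\Cx)$.

\begin{defn}
A \emph{twist} on a smooth separated Deligne-Mumford stack $\cB$ is a $G$-banded gerbe $\cG\to\cB$, together with line bundles $\cL_1,\dots,\cL_m$ on $\cG$ such that $G$ acts on $\cL_i$ by $u_i$. We put $\ell_i=c_1(\cL_i)$. For $\theta\in M$ the bundle $\bigotimes\cL_i^{\theta(b_i)}$ descends to a line bundle $\xi_\theta$ on $\cB$.
\end{defn}

The twists used in \cite{J} are the \emph{neutral} ones: $\cG=\cB\times BG$ and $\cL_i=P_i\otimes u_i$, for line bundles $P_i$ on $\cB$.

Let $q\in\Q^m$ and let $S$ be a stack over $\cG$. Write $I_qS$ for the stack of pairs $(x,g)$ in which $g\in\mathrm{Aut}(x)$ acts on each $\cL_i$ by $\ee(q_i)$. Put $I_{q,q'}S=I_qS\times_SI_{q'}S$.

\begin{lem}\label{gerbe}
The stacks $I_q\cG$ and $I_{q,q'}\cG$ are smooth, and they are finite and unramified over $\cG$. Let $\sum D_j$ be a simple normal crossings divisor on $\cB$. If the automorphisms parametrized by one of these stacks act trivially on every $\cO(D_j)$, then $\sum D_j$ pulls back to a simple normal crossings divisor on it.
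\end{lem}

\begin{proof}
The map $I\cG\to\cG\times_\cB I\cB$ is a $G$-torsor. The action on the $\cL_i$ is a $G$-equivariant map $I\cG\to(\Cx)^m$. The induced map $I\cB\to T$ takes values of bounded finite order, so it is locally constant. Hence $I_q\cG$ is a torsor under $\ker u$ over an open and closed substack of $\cG\times_\cB I\cB$. Likewise $I_{q,q'}\cG$ is finite \'etale over $\cG\times_\cB I\cB\times_\cB I\cB$. This proves the first claim. For the second, work at a point of an orbifold chart. The differentials of the equations of the $D_j$ through this point are independent invariant covectors, so they remain independent on the fixed locus.
\end{proof}

For $x\in\cG$ the map $\mathrm{Aut}(x)\to(\Cx)^m$ has finite kernel. So the two automorphisms given by a point of $I_{q,q'}\cG$ generate a finite group. By the lemma, $\mu:I_{q,q'}\cG\to I_{q+q'}\cG$ is finite and unramified. Thus formula (\ref{star}), with $T\cB$ in place of $T\cX$, defines a product
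$$\star:A^*(I_q\cG)\otimes A^*(I_{q'}\cG)\longrightarrow A^*(I_{q+q'}\cG).$$
For a neutral twist it is the orbifold product of $\cB$, extended linearly over $\Sym\Lambda$, with the components in $G$ of the automorphisms multiplied.

\section{The Toric Stack Fibration $\cX$.}

We first make the construction over an arbitrary smooth stack, so that it applies to the twisted sectors as well.

\begin{defn}\label{datum}
Let $0\le n\le m$. A \emph{monomial datum} on a smooth stack $S$ consists of the following.
\begin{enumerate}
\item Line bundles $L_1,\dots,L_m$, and a simple normal crossings divisor $D_1+\dots+D_r$ with canonical sections $s_j$.
\item A surjection $(a_{ji}):\Z^m\to\Z^r$ with $a_{ji}\geq0$ for $i\le n$, and isomorphisms $\bigotimes_iL_i^{a_{ji}}\cong\cO(D_j)$. For $\sigma\subset\{1,\dots,n\}$ we put
$$J(\sigma)=\{j: a_{ji}>0\text{ for some }i\in\sigma\}.$$
\item For each such $\sigma$, a union $S_\sigma$ of connected components of $D_{J(\sigma)}$, with $S_\emptyset=S$ and $S_\tau\subset S_\sigma$ whenever $\sigma\subset\tau$.
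\end{enumerate}
For all other subsets $\sigma\subset\{1,\dots,m\}$ we put $S_\sigma=\emptyset$.
\end{defn}

The stack $X$ associated to the datum consists of the points $(x,z_1,\dots,z_m)$ of the total space of $\bigoplus L_i$ such that
\begin{equation}\label{eqX}
z_i\neq0\ \ (i>n),\qquad\prod_iz_i^{a_{ji}}=s_j(x)\ \ (1\le j\le r),\qquad x\in S_{\{i:\,z_i=0\}}.
\end{equation}
If $z_i=0$ for all $i\in\sigma$, the equations force $x\in D_{J(\sigma)}$. So the last condition is open. Let $X_\sigma\subset X$ be the locus where $z_i=0$ for all $i\in\sigma$, and let $f_\sigma:X_\sigma\to S_\sigma$ be the projection.

We also need an Artin stack $Y$. An object of $Y$ consists of $x\in S$, line bundles with sections $(M_i,t_i)$ for $i\le n$, and homomorphisms $w_j:\bigotimes_{i\le n}M_i^{a_{ji}}\to\cO(D_j)$, such that
\begin{equation}\label{eqY}
w_j\prod_{i\le n}t_i^{a_{ji}}=s_j(x)\ \ (1\le j\le r),\qquad x\in S_{\{i:\,t_i=0\}}.
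\end{equation}
The $w_j$ are allowed to vanish. Put $W_j=\{w_j=0\}$. Let $Y_\sigma$ be the locus where $t_i=0$ for all $i\in\sigma$, with projection $p_\sigma:Y_\sigma\to S_\sigma$. For $i>n$ we set $(M_i,t_i)=(\cO,1)$.

\begin{prop}\label{torsor}
The stack $Y$ is smooth, and the divisors $\{t_i=0\}$ and $W_j$ have simple normal crossings. The stack $X$ is a torsor over $Y\setminus\bigcup W_j$ under a split torus of rank $m-r$, whose associated line bundles are generated by the $L_i\otimes M_i^{-1}$. In particular $X$ is smooth of dimension $\dim S+m-r$, and the divisors $\{z_i=0\}$ have simple normal crossings.
\end{prop}

\begin{proof}
Let $\cA=[\C/\Cx]$ be the stack of line bundles with a section. The normal crossings hypothesis says that $(s_j):S\to\cA^r$ is smooth. The stack $Y$ is open in $S\times_{\cA^r}\cA^{n+r}$, where $\cA^{n+r}\to\cA^r$ is given by the monomials in (\ref{eqY}). So $(t,w):Y\to\cA^{n+r}$ is smooth, and $\dim Y=\dim S$. This proves the first claim.

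Over $Y\setminus\bigcup W_j$ consider the tuples of isomorphisms $\psi_i:M_i\to L_i$, $1\le i\le m$, with $\bigotimes_i\psi_i^{a_{ji}}=w_j$ for all $j$. They form a torsor under the kernel of $(\Cx)^m\to(\Cx)^r$. This kernel is a torus because $(a_{ji})$ is surjective. Setting $z_i=\psi_i(t_i)$ identifies the torsor with $X$.
\end{proof}

\begin{defn}\label{fibration}
Let $\cB$ be a smooth separated Deligne-Mumford stack with a twist $(\cG,\cL_i)$ and a simple normal crossings divisor $\sum D_j$. Take a monomial datum on $\cG$ with these line bundles and divisors, such that $a_{ji}=\phi_j(b_i)$ for a homomorphism $\phi:N\to\Z^r$. The substacks in part 3 of the datum are the restrictions $\cG_\sigma$ of $\cG$ to substacks $B_\sigma\subset\cB$. Assume the following for each point $x\in\cB$:
\begin{quote}
the sets $\{\bar b_i:i\in\sigma\}$ with $x\in B_\sigma$ are linearly independent, and the cones they span have pairwise disjoint relative interiors.
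\end{quote}
These cones then form a simplicial fan $\Sigma_x$. The stack $\cX\to\cB$ defined by (\ref{eqX}) is called a \emph{toric stack fibration}.
\end{defn}

A single simplicial fan $\Sigma$ with ray vectors $b_1,\dots,b_n$ gives such substacks: take $B_\sigma=D_{J(\sigma)}$ if $\sigma$ indexes a cone, and $B_\sigma=\emptyset$ otherwise. If moreover $r=0$, the base is a variety and the twist is neutral, then $\cX$ is the toric stack bundle of \cite{J} with extra vectors $b_{n+1},\dots,b_m$.

\begin{prop}
A toric stack fibration $\cX$ is a smooth separated Deligne-Mumford stack. In the Grothendieck group of vector bundles on $\cX_\sigma$,
\begin{equation}\label{tangent}
T\cX=TB_\sigma+\sum_{i=1}^m\cL_i-\sum_{j\notin J(\sigma)}\cO(D_j)-\cO^{\dim G}.
\end{equation}
\end{prop}

\begin{proof}
Choose an affine \'etale neighbourhood $U$ of $x\in\cB$ on which the twist is trivial, and which meets only those $B_\sigma$ that contain $x$. Over $U$ the stack $\cX$ is locally closed in the product of $U$ with the toric Deligne-Mumford stack of the extended stacky fan $(N,\Sigma_x,\beta)$. The latter is separated \cite[Lemma 2.1]{J}. With Proposition \ref{torsor} this gives the first claim.

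Near $\cX$, the tangent bundle of the total space of $\bigoplus\cL_i$ is an extension of $T\cB$ by $(\bigoplus\cL_i)/(\mathrm{Lie}\,G\otimes\cO)$. The normal bundle of $\cX$ in this total space is $\bigoplus_j\cO(D_j)$. The normal bundle of $B_\sigma$ in $\cB$ is $\bigoplus_{j\in J(\sigma)}\cO(D_j)$. These three facts give (\ref{tangent}).
\end{proof}

For $q\in\Q^m$ put
$$\sigma(q)=\{i:q_i\neq0\},\qquad\nu(q)=\{i:q_i\notin\Z\}.$$
The inertia stack $I\cX$ is the disjoint union of the $I_v\cX$ over $v\in(\Q\cap[0,1))^m$.

\begin{prop}\label{sectors}
We have $I_q\cX=I_q\cX_{\nu(q)}$ and $I_{q,q'}\cX=I_{q,q'}\cX_{\nu(q)\cup\nu(q')}$. If $\sigma\supset\nu(q)$, then
$$I_q\cX_\sigma=I_q\cG_\sigma\times_{\cG_\sigma}\cX_\sigma.$$
This is the stack associated to the monomial datum on $I_q\cG_\sigma$ formed by the $\cL_i$ with $i\notin\sigma$, the $D_j$ with $j\notin J(\sigma)$, and the substacks $I_q\cG_{\sigma\cup\rho}$. The same holds for $I_{q,q'}$ if $\sigma\supset\nu(q)\cup\nu(q')$.
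\end{prop}

\begin{proof}
An automorphism of $(x,z)\in\cX$ is an automorphism of $x\in\cG$ which fixes $z$. A point of $I_q\cG$ fixes $z$ exactly when $z_i=0$ for $i\in\nu(q)$. This gives the stated equalities.

On $\cX_\sigma$ the equations (\ref{eqX}) with $j\in J(\sigma)$ become $s_j=0$. If $j\notin J(\sigma)$, then $a_{ji}=0$ for all $i\in\sigma$. So the remaining equations involve only the $z_i$ with $i\notin\sigma$, and their matrix of exponents is still surjective. For the same reason, the automorphisms act trivially on $\cO(D_j)\cong\bigotimes\cL_i^{a_{ji}}$ when $j\notin J(\sigma)$. By Lemma \ref{gerbe}, applied over $B_\sigma$, these $D_j$ have simple normal crossings on $I_q\cG_\sigma$ and on $I_{q,q'}\cG_\sigma$.
\end{proof}

\section{The Orbifold Chow Ring.}

Let $\cX\to\cB$ be a toric stack fibration. For $q\in\Q^m_{\geq0}$ put $I(q)=I_q\cG_{\sigma(q)}$, and define
$$\cR=\bigoplus_{q\in\Q_{\geq0}^m}A^*(I(q))\,y^q,\qquad
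\alpha y^q\cdot\alpha'y^{q'}=(\alpha\star\alpha')\,y^{q+q'}.$$
The product $\star$ is taken on the gerbe $\cG_{\sigma(q+q')}\to B_{\sigma(q+q')}$, after restricting both classes. The grading is
$$\deg(\alpha y^q)=\mathrm{codim}\,\alpha+\age(TB_{\sigma(q)})+\sum q_i.$$
Consider the elements
\begin{align}
&\ell_i\alpha\,y^q-\alpha\,y^{q+e_i}
&&\big(1\le i\le m,\ \alpha\in A^*(I(q))\big),\tag{L}\\
&(\iota_{j*}\gamma)\,y^q-\sum_{i\le n}a_{ji}\,\gamma\,y^{q+e_i}
&&\big(j\notin J(\sigma(q)),\ \gamma\in A^*(I(q)\cap D_j)\big).\tag{G}
\end{align}
The second term of (L) is zero when $i>n$. In (G), if $a_{ji}>0$ then $I(q+e_i)\subset I(q)\cap D_j$, so $\gamma$ can be restricted to it.

For $\sigma=\sigma(q)$ let $f_q:I_q\cX_\sigma\to I(q)$ be the projection, and let $\iota_q:I_q\cX_\sigma\to I_q\cX$ be the inclusion. By Propositions \ref{torsor} and \ref{sectors}, the normal bundle of $\iota_q$ is $\bigoplus_{i\in\sigma\setminus\nu(q)}\cL_i$. Define
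\begin{equation}\label{Phi}
\Phi:\cR\to A^*_{orb}(\cX),\qquad
\Phi(\alpha y^q)=\iota_{q*}\Big(f_q^*\alpha\cdot\prod_{i\in\sigma(q)}\ell_i^{\lceil q_i\rceil-1}\Big).
\end{equation}

\begin{thm}\label{general}
For every toric stack fibration, the map $\Phi$ is surjective, preserves degrees and preserves products. Its kernel is spanned, as an abelian group, by the elements {\rm(L)} and {\rm(G)}.
\end{thm}

The theorem is the combination of Propositions \ref{module} and \ref{product} below.

\subsection{The Module Structure.}

Fix a monomial datum on a smooth stack $S$, with associated stacks $X$ and $Y$. Put $\ell_i=c_1(L_i)$ and $x_i=c_1(M_i)$, so that $x_i=0$ for $i>n$. Let
$$R_S=\bigoplus_{k\in\Z^m_{\geq0}}A^*(S_{\sigma(k)})\,y^k.$$
Define $\Psi:R_S\to A^*(Y)$ by sending $\alpha y^k$ to the pushforward from $Y_\sigma$ of $p_\sigma^*\alpha\cdot\prod_{i\in\sigma}x_i^{k_i-1}$, where $\sigma=\sigma(k)$. If $i\notin\sigma$, then $x_i$ restricts on $Y_\sigma$ to the class of the divisor $Y_{\sigma\cup i}$. Hence for all $i$,
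\begin{equation}\label{shift}
x_i\,\Psi(\alpha y^k)=\Psi(\alpha y^{k+e_i}).
\end{equation}

\begin{lem}\label{ChowY}
The map $\Psi$ is an isomorphism of groups.
\end{lem}

\begin{proof}
Let $Y_\sigma^\circ\subset Y_\sigma$ be the open substack where $t_i\neq0$ for all $i\notin\sigma$. On it these $t_i$ trivialize the corresponding $M_i$. For $j\notin J(\sigma)$, equation (\ref{eqY}) determines $w_j$ and puts no condition on $x$. For $j\in J(\sigma)$, it says $s_j(x)=0$ and puts no condition on $w_j$. So $Y_\sigma^\circ$ is a vector bundle over $S_\sigma\times B(\Cx)^\sigma$, and
\begin{equation}\label{stratum}
A^*(Y_\sigma^\circ)=A^*(S_\sigma)[x_i:i\in\sigma].
\end{equation}
By excision, $A^*(Y_\sigma)$ is spanned by polynomials in these $x_i$ with coefficients in $A^*(S_\sigma)$, together with pushforwards from the $Y_{\sigma\cup i}$. Descending induction on $\sigma$ shows that $\Psi$ is surjective.

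Write a nonzero element of $R_S$ as $\sum_\sigma\rho_\sigma$, where $\rho_\sigma=\sum_{\sigma(k)=\sigma}\alpha_ky^k$. Choose $\sigma$ minimal with $\rho_\sigma\neq0$. If $\tau\not\subset\sigma$, then $Y_\tau$ does not meet $Y_\sigma^\circ$, so $\Psi(\rho_\tau)$ restricts to zero there. By the self-intersection formula, $\Psi(\rho_\sigma)$ restricts to $\sum\alpha_kx^k$. This is nonzero by (\ref{stratum}). So $\Psi$ is injective.
\end{proof}

Neither the definition of $Y$ nor this proof uses the bundles $L_i$ or the surjectivity of $(a_{ji})$.

\begin{prop}\label{ChowX}
Let $\Phi_S:R_S\to A^*(X)$ send $\alpha y^k$ to the pushforward from $X_\sigma$ of $f_\sigma^*\alpha\cdot\prod_{i\in\sigma}\ell_i^{k_i-1}$, where $\sigma=\sigma(k)$. Then $\Phi_S$ is surjective. Its kernel is spanned by the elements {\rm(L)} and {\rm(G)}, written with $k$ and $S_{\sigma(k)}$ in place of $q$ and $I(q)$.
\end{prop}

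\begin{proof}
The map $\Phi_S$ is $\Psi$ followed by the flat pullback to $X$. By Proposition \ref{torsor} and (A1), this pullback is surjective. Its kernel is the sum of the ideal $(\ell_i-x_i:1\le i\le m)$ and the images of the groups $A^*(W_j)$. By Lemma \ref{ChowY} and (\ref{shift}), the ideal corresponds to the span of the elements (L). It remains to compute the image of $A^*(W_j)$ modulo this ideal.

On $W_j$ the $j$-th equation (\ref{eqY}) becomes $s_j=0$. So $W_j$ is the stack $Y$ built on the base $D_j$ from the other $r-1$ divisors and the substacks $S_\sigma\cap D_j$. By Lemma \ref{ChowY} for this stack, the image of $A^*(W_j)$ is spanned by the pushforwards from $Y_\sigma$ of the classes
\begin{equation}\label{delta}
\delta\cdot\prod_{i\in\sigma}x_i^{k_i-1},\qquad\sigma=\sigma(k).
\end{equation}
Here $\delta\in A^*(Y_\sigma)$ is obtained from a class $\gamma\in A^*(S_\sigma\cap D_j)$ by pulling back to $Y_\sigma\cap W_j$ and pushing forward.

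Suppose that $j\in J(\sigma)$. Then $S_\sigma\cap D_j=S_\sigma$ and $\delta=[W_j]\cdot p_\sigma^*\gamma$. Since $[W_j]=\sum_{i=1}^ma_{ji}(\ell_i-x_i)$, the resulting class lies in the ideal.

Suppose that $j\notin J(\sigma)$. By (\ref{eqY}), the preimage under $p_\sigma$ of the smooth divisor $S_\sigma\cap D_j$ is the Cartier divisor
$$(Y_\sigma\cap W_j)+\sum_{i\le n}a_{ji}Y_{\sigma\cup i},$$
in which only indices $i\notin\sigma$ occur. By (A3),
$$\delta=p_\sigma^*\iota_{j*}\gamma-\sum_{i\le n}a_{ji}\,(Y_{\sigma\cup i}\to Y_\sigma)_*\,p_{\sigma\cup i}^*\gamma.$$
So the pushforward of (\ref{delta}) is exactly $\Psi$ of the element (G).
\end{proof}

\begin{prop}\label{module}
The map $\Phi$ is surjective and preserves degrees. Its kernel is spanned by {\rm(L)} and {\rm(G)}.
\end{prop}

\begin{proof}
The map and the relations respect the fractional part $v$ of $q$. Fix $v$, put $\nu=\nu(v)$, and let $\cR_v$ be the corresponding summand of $\cR$. By Proposition \ref{sectors}, $I_v\cX$ is the stack associated to a monomial datum on $S=I_v\cG_\nu$, with coordinates indexed by $i\notin\nu$.

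Write $q=v+k+l$, where $k$ and $l$ are nonnegative integer vectors, with $l$ supported on $\nu$ and $k$ on its complement. Then $I(q)=S_{\sigma(k)}$. Define a surjection
$$\cR_v\to R_S,\qquad\alpha\,y^{v+k+l}\mapsto\Big(\prod_{i\in\nu}\ell_i^{l_i}\Big)\alpha\,y^k.$$
Its composite with $\Phi_S$ is $\Phi$. Its kernel is spanned by the elements (L) with $i\in\nu$. By the projection formula it maps the remaining elements (L) and (G) onto the corresponding elements of $R_S$. So surjectivity and the description of the kernel follow from Proposition \ref{ChowX}.

The class (\ref{Phi}) has codimension $\mathrm{codim}\,\alpha+\sum\lfloor q_i\rfloor$. On $I_q\cX_{\sigma(q)}$ the automorphism acts trivially on the two negative terms of (\ref{tangent}). So there $\age(T\cX)=\age(TB_{\sigma(q)})+\sum v_i$. The sum of the codimension and the age is $\deg(\alpha y^q)$.
\end{proof}

\subsection{The Orbifold Cup Product.}

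\begin{prop}\label{product}
We have $\Phi(\alpha y^q)\star\Phi(\alpha'y^{q'})=\Phi\big((\alpha\star\alpha')y^{q+q'}\big)$.
\end{prop}

\begin{proof}
Put $\tau=\sigma(q)\cup\sigma(q')=\sigma(q+q')$ and $\kappa=\nu(q)\cup\nu(q')$. The product on the left is computed on $Z=I_{q,q'}\cX$. Under $(p_1,p_2):Z\to I_q\cX\times I_{q'}\cX$, the preimage of $I_q\cX_{\sigma(q)}\times I_{q'}\cX_{\sigma(q')}$ is $Z_\tau=I_{q,q'}\cX_\tau$. By Propositions \ref{torsor} and \ref{sectors}, $Z_\tau$ is smooth, with normal bundle $\bigoplus_{i\in\tau\setminus\kappa}\cL_i$ in $Z$. The excess bundle therefore has class
$$\sum_{i\in\sigma(q)\setminus\nu(q)}\cL_i+\sum_{i\in\sigma(q')\setminus\nu(q')}\cL_i-\sum_{i\in\tau\setminus\kappa}\cL_i.$$
Every negative term here cancels against a positive one.

Let $\epsilon_i=1$ if the fractional parts of $q_i$ and $q_i'$ have sum greater than $1$, and let $\epsilon_i=0$ otherwise. On $Z_\tau$ both automorphisms act trivially on $\cO(D_j)$ for $j\notin J(\tau)$. So (\ref{tangent}) and (\ref{obline}) give
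$$\Ob(T\cX)|_{Z_\tau}=\Ob(TB_\tau)+\sum_{i\in\tau}\epsilon_i\cL_i.$$
Both sides are classes of vector bundles, so their top Chern classes agree integrally.

Let $f:Z_\tau\to I_{q,q'}\cG_\tau$ be the projection, and put
$$\omega=p_1^*\alpha\cdot p_2^*\alpha'\cdot c_{top}(\Ob(TB_\tau))\in A^*(I_{q,q'}\cG_\tau).$$
By (A2), the class $p_1^*\Phi(\alpha y^q)\cdot p_2^*\Phi(\alpha'y^{q'})\cdot c_{top}(\Ob(T\cX))$ is the pushforward from $Z_\tau$ of $f^*\omega\cdot\prod_{i\in\tau}\ell_i^{d_i}$, where
$$d_i=\begin{cases}q_i+q_i'-1&\text{if }i\in\tau\setminus\kappa,\\
\lfloor q_i\rfloor+\lfloor q_i'\rfloor+\epsilon_i&\text{if }i\in\kappa.\end{cases}$$
In both cases $d_i=\lceil q_i+q_i'\rceil-1$.

It remains to push forward by $\mu$. By Proposition \ref{sectors} the square
$$\begin{array}{ccc}
I_{q,q'}\cX_\tau&\stackrel{\mu}{\longrightarrow}&I_{q+q'}\cX_\tau\\[2pt]
{\scriptstyle f}\big\downarrow&&\big\downarrow{\scriptstyle f_{q+q'}}\\[2pt]
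I_{q,q'}\cG_\tau&\stackrel{\mu}{\longrightarrow}&I_{q+q'}\cG_\tau
\end{array}$$
is cartesian. All four stacks are smooth. By Proposition \ref{torsor}, in each column the dimensions differ by $(m-|\tau|)-(r-|J(\tau)|)$. So there is no excess, even though the vertical maps need not be flat. Now (A2) gives
$$\mu_*f^*\omega=f_{q+q'}^*\mu_*\omega=f_{q+q'}^*(\alpha\star\alpha').$$
Multiplying by $\prod\ell_i^{d_i}$ and pushing forward to $I_{q+q'}\cX$ gives the right side of the proposition.
\end{proof}

\subsection*{Proof of Theorem \ref{main}:}

Add vectors $b_{n+1},\dots,b_m$ so that $\beta$ is surjective. Since $N$ is a lattice, the sequence $0\to M\to\Z^m\to\Lambda\to0$ is split exact. So the $T$-torsor lifts to line bundles $P_1,\dots,P_m$ with $\xi_\theta=\bigotimes P_i^{\theta(b_i)}$. The stack $\cX$ of the introduction is the fibration defined by the corresponding neutral twist and the single fan $\Sigma$.

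The map $q\mapsto c=\sum q_ib_i$ is a bijection from the nonnegative rational vectors supported on cones to $N_\Q\cap|\Sigma|$, and it is additive on each cone. We have $G=\ker((\Cx)^m\to T)$. So an automorphism in $\cB$ lifts to $I_q\cG$ exactly when it acts on every $\xi_\theta$ by $\ee(\theta(c))$, and the lift is then unique. Hence $I(q)=I(c)\times BG$ and $\cR=R\otimes\Sym\Lambda$, compatibly with products.

The elements (L) span the ideal generated by $c_1(P_i)+u_i-y^{b_i}$ for $i\le n$ and by $c_1(P_i)+u_i$ for $i>n$. Change these generators according to a splitting $\Z^m=M\oplus\Lambda$. Those indexed by $\Lambda$ eliminate $\Sym\Lambda$, and those indexed by $M$ are the elements (\ref{lin}). The elements (G) span the $\Sym\Lambda$-module generated by the elements (\ref{gys}). So the theorem follows from Theorem \ref{general}. \hfill$\square$

\begin{rmk}
On smooth stacks, (A1)--(A3) also hold for the lowest weight part $\bigoplus_kW_kH^k(-,\Q)$ of cohomology. We only used excision for smooth divisors, removed one at a time. For these it follows from the Gysin sequence, because $H^k$ of a smooth stack has weights at least $k$ \cite{D}. So the same proof applies to this theory. In particular, if $\cB$ and $\cX$ are proper, Theorem \ref{main} holds for the rational Chen-Ruan cohomology ring, with $H^*(I(c),\Q)$ as coefficients.
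\end{rmk}

\section{Examples.}

We first make Theorem \ref{general} explicit for Jiang's bundles, allowing torsion in $N$. Let $\mathbb{L}=\ker\beta$, the cocharacter lattice of $G$. There is an isomorphism
\begin{equation}\label{N}
N\cong\frac{\{(q,g)\in\Q^m\times G:\ u(g)=\ee(q)\}}{\{(\lambda,\ee(\lambda)):\ \lambda\in\mathbb{L}_\Q\}},
\end{equation}
under which $b_i$ corresponds to $(e_i,1)$, and $(q,g)$ lies over $\sum q_i\bar b_i\in N_\Q$. If $\beta$ is surjective, then $G=\mathbb{L}\otimes\Cx$, and the isomorphism sends $(q,\ee(\lambda))$ to $\beta(q-\lambda)$. In general, enlarge $\beta$ to a surjection $\beta'$ from $\Z^{m'}$, with group $G'$. Then $G=\ker(G'\to(\Cx)^{m'-m})$ by \cite[proof of Proposition 2.3]{J}, and $(\ker\beta')_\Q$ maps onto $\Q^{m'-m}$. So the right side of (\ref{N}) is unchanged.

\begin{cor}\label{bundle}
Let $B$ be a smooth separated algebraic space, let $r=0$, and let $\Sigma$ be any simplicial fan. For a neutral twist,
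$$A^*_{orb}(\cX)\cong\frac{A^*(B)\otimes\Sym\Lambda\otimes\Z[N]^\Sigma}
{\big(c_1(P_i)+u_i-y^{b_i}\ (i\le n),\ \ c_1(P_i)+u_i\ (i>n)\big)}.$$
For an arbitrary twist, formula {\rm(\ref{jiang})} holds.
\end{cor}

\begin{proof}
The stack $I_q\cG$ is a disjoint union of copies of $\cG$, indexed by the $g\in G$ with $u(g)=\ee(q)$. The product $\star$ is the ordinary product, with the indices multiplied. By (\ref{N}), the pairs $(q,g)$ with $q\geq0$ supported on a cone correspond bijectively to the $c\in N$ with $\bar c\in|\Sigma|$. Thus $\cR=A^*(\cG)\otimes\Z[N]^\Sigma$, which gives the first claim.

For the second, choose $\dim G$ of the $\cL_i$ whose weights form a basis of $\Lambda_\Q$. They make $\cG$ a gerbe with finite band over $B\times B(\Cx)^{\dim G}$. Such a gerbe does not change the rational Chow ring, as one sees by approximating $B\Cx$ by projective spaces and using \cite{V}. Hence
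$$A^*(\cG)_\Q=A^*(B)_\Q[\ell_1,\dots,\ell_m]\Big/\Big(c_1(\xi_\theta)-\sum_{i=1}^m\theta(b_i)\ell_i\Big).$$
The relations (L) set $\ell_i=y^{b_i}$ for $i\le n$ and $\ell_i=0$ for $i>n$.
\end{proof}

\begin{example}
Let $N$ be a lattice, $\Gamma$ any finite group, and $\rho:\Gamma\to T$ a homomorphism. Then $[\cX(\bS)/\Gamma]$ is a bundle over $B\Gamma$. The coefficient group of $y^c$ is $\bigoplus A^*(BC_\Gamma(g))$, summed over the conjugacy classes of $g$ with $\rho(g)=\ee(c)$. Here $C_\Gamma(g)$ is the centralizer. Rationally, $R$ is the subring of $Z(\Q\Gamma)\otimes\Q[N_\Q]^\Sigma$ spanned by the products of $y^c$ with the corresponding class sums.
\end{example}

\begin{example}
Let $D$ be a smooth divisor on a smooth variety $B$. Take $N=\Z^2$, with $\phi$ the second coordinate and $\xi_{(1,0)}=L$. Subdivide the upper half plane by
$$b_1=(-1,0),\quad b_2=(0,1),\quad b_3=(k,1),\quad b_4=(1,0),$$
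where $k\geq1$. Then $\cX$ is a family of rational curves which acquires a node with isotropy group $\mu_k$ over $D$. The coefficients are $A^*(B)$ on the horizontal axis and $A^*(D)$ above it. The linear relations are
$$c_1(L)=-y^{b_1}+ky^{b_3}+y^{b_4},\qquad[D]=y^{b_2}+y^{b_3}.$$
The Gysin relation at $c=0$ strengthens the second one to $\iota_*\gamma=\gamma y^{b_2}+\gamma y^{b_3}$ for every $\gamma\in A^*(D)$, whether or not $\gamma$ extends to $B$. The twisted sectors have fundamental classes $y^{(a,1)}$ for $0<a<k$. The product $y^{(a,1)}y^{(k-a,1)}=y^{b_2}y^{b_3}$ is the class of the locus of nodes.
\end{example}

\begin{example}
The surjectivity of $\phi$ cannot be weakened to finiteness of the cokernel. Let $D$ consist of four points on $\mathbb{P}^1$, and take $N=\Z$, $b_1=1$, $\phi=2$, $\xi_1=\cO(2)$. Then $\cX$ is an elliptic curve. The space $A^1(\cX)_\Q$ is infinite dimensional, while $R$ is finitely generated in each degree.
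\end{example}

\section{Applications.}

\subsection{Log Crepant Compactifications.}

\begin{proof}[Proof of Theorem \ref{intrinsic}]
Write $E=E_1+\dots+E_n$ with the $E_i$ irreducible. The torsor is given by $d$ line bundles on $\cB\setminus D$. Since $\cB$ is smooth, they extend to line bundles $P_1,\dots,P_d$ on $\cB$. Over $\cX\setminus E$ each $f^*P_k$ has a tautological trivializing section $\zeta_k$. Put $P_{d+j}=\cO(D_j)$ and $\zeta_{d+j}=f^*s_j$. Let $N=\Z^{d+r}$, let $\phi$ be the projection to the last $r$ coordinates, and define
$$b_i=(b_{ik})_k=(\mathrm{ord}_{E_i}\zeta_k)_k\quad(i\le n),\qquad b_{n+k}=e_k\quad(k\le d+r).$$
Then $G=(\Cx)^n$. Take the neutral twist given by $\cO$ for $i\le n$ and by $P_k$ for the index $n+k$. Before the last condition of (\ref{eqX}) is imposed, the associated stack is $[Q/G]$, where
$$Q=\Big\{(x,z,w):\ x\in\cB,\ z\in\C^n,\ w_k\in P_k|_x\setminus0,\ \ w_{d+j}\prod_{i\le n}z_i^{a_{ji}}=s_j(x)\Big\}.$$
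An element $t\in G$ multiplies $z_i$ by $t_i$ and $w_k$ by $\prod_it_i^{-b_{ik}}$. By Proposition \ref{torsor}, $Q$ is smooth and $z_1\cdots z_n=0$ is a simple normal crossings divisor on it.

Let $\widetilde\cX\to\cX$ be the $G$-torsor of trivializations of the $\cO(E_i)$. On it the canonical sections become functions $z_i$. Setting $w_k=\zeta_k\prod_iz_i^{-b_{ik}}$ defines an equivariant map $h:\widetilde\cX\to Q$. It is an isomorphism over $z_1\cdots z_n\neq0$.

We claim that $h$ is an open immersion. Trivialize the $P_k$ locally, and let $\eta$ be a local generator of $K_\cB(D)$. Then $Q\to\cB$ is a base change of the monomial map $\C^n\times(\Cx)^{d+r}\to\C^r$. So the log canonical bundle of $Q$ is generated by
$$\eta\wedge\bigwedge_{k\le d}d\log w_k\wedge\bigwedge_{i\le n}d\log z_i.$$
This form pulls back to $\eta\wedge\bigwedge_{k\le d}d\log\zeta_k\wedge\bigwedge_i d\log z_i$, which generates the log canonical bundle of $\widetilde\cX$ by hypothesis. Both reduced boundaries have the equation $z_1\cdots z_n=0$. Hence the Jacobian of $h$ is a unit, and $h$ is \'etale. As $h$ is separated, its diagonal is finite \'etale. The diagonal is an isomorphism over a dense open substack, and hence everywhere. So $h$ is an \'etale monomorphism, which proves the claim.

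Let $Q^\circ_\sigma$ be the locus where $z_i=0$ exactly for $i\in\sigma$, and put $J=J(\sigma)$. It is a torus torsor over $D_J\setminus\bigcup_{j\notin J}D_j$. Its fibre coordinates are $z_i$ for $i\notin\sigma$, $w_k$ for $k\le d$, and $w_{d+j}$ for $j\in J$. So its connected components correspond to those of $D_J$. Put $B_\sigma=f(\bigcap_{i\in\sigma}E_i)$. Since $f$ is proper, $B_\sigma$ is the union of those components of $D_J$ over which $\widetilde\cX$ meets $Q_\sigma^\circ$.

We check the condition of Definition \ref{fibration}. A linear relation among the $b_i$ with $i\in\sigma$ gives a one-parameter subgroup of $G$ fixing $Q_\sigma^\circ$ pointwise. This is impossible if $B_\sigma\neq\emptyset$, since $\cX$ is Deligne-Mumford. Next suppose that $x\in B_\sigma\cap B_\tau$ with $\sigma\neq\tau$, and that
$$c=\sum_{i\in\sigma}k_ib_i=\sum_{i\in\tau}l_ib_i$$
with positive integers $k_i$ and $l_i$. Then $J(\sigma)=J(\tau)=J$, where $J=\{j:\phi_j(c)>0\}$. Choose a general point of the component of $D_J$ through $x$, and general $\lambda_k\in\Cx$. Choose a formal arc in $\cB$ through this point with $s_j=\lambda_{d+j}t^{c_{d+j}}$ for $j\in J$. Lift the punctured arc to $\cX\setminus E$ by $\zeta_k=\lambda_kt^{c_k}$ for $k\le d$.

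The lift extends to an arc in $[Q/G]$, given by $z_i=t^{k_i}$ for $i\in\sigma$, $z_i=1$ for $i\notin\sigma$, and $w_k=\zeta_kt^{-c_k}$. Its limit is a general point of the corresponding component of $[Q_\sigma^\circ/G]$, so it lies in $\cX$. The same construction with $\tau$ gives a second limit in $\cX$, lying in the disjoint stratum $[Q_\tau^\circ/G]$. This contradicts the separatedness of $\cX$.

So the $B_\sigma$ define a toric stack fibration $\cX'$, which contains $\cX$ as a dense open substack. Since $\cX$ is proper over $\cB$ and $\cX'$ is separated, $\cX=\cX'$.
\end{proof}

\subsection{Bundles with Arbitrary Structure Group.}

Let $\Sigma$ be complete and take $m=n$. Then $\cF=\cX(\bS)=[Z/G]$, where $Z\subset\C^n$ is open and its complement has codimension at least $2$. We recall the description of the automorphisms of $\cF$, following Cox \cite{Cox} and Jiang \cite{J2}.

Let $\widetilde H$ be the group of pairs consisting of an automorphism $\psi$ of $G$ and a $\psi$-equivariant automorphism of $\C^n$ preserving $Z$. Only finitely many $\psi$ occur, because they permute the $u_i$, which generate a subgroup of finite index in $\Lambda$. By completeness, the $\Lambda$-graded pieces of $\C[z_1,\dots,z_n]$ are finite dimensional. So $\widetilde H$ is a linear algebraic group.

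For a smooth connected variety $U$ we have $\Pic(U\times\cF)=\Pic(U)\oplus\Lambda$, and all units on $U\times Z$ come from $U$. So, \'etale locally on $U$, an automorphism of $U\times\cF$ over $U$ preserves the $G$-torsor $U\times Z$ up to an automorphism of $G$. It therefore lifts locally to $\widetilde H(U)$, and the $2$-isomorphisms between such automorphisms are given by $G(U)$. Thus the automorphism $2$-group of $\cF$ on smooth varieties is $[\widetilde H/G]$.

The normalizer of $\widetilde T=(\Cx)^n$ in $\widetilde H$ acts on $\C^n$ by monomial matrices, so it is $\widetilde T\rtimes W$. Here $W$ is the finite group of pairs consisting of a permutation of the rays which preserves the set of cones, and a compatible automorphism of $G$. We call $W$ the \emph{symmetry group} of $\bS$. It acts on $N$ through (\ref{N}). It is the Weyl group of the maximal torus $T$ of $H=\widetilde H/u(G)$.

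Given a bundle $\cX\to B$ with fibre $\cF$, let $\cP$ be the $[\widetilde H/G]$-torsor of its trivializations, and let $P\to B$ be the induced $H$-torsor. The \emph{splitting space} is $\widetilde B=P/T$. It is a smooth separated algebraic space with an action of $W$. The $T$-torsor $P\to\widetilde B$ gives the line bundles $\xi_\theta$.

\begin{proof}[Proof of Theorem \ref{anygroup}]
The stack $\cG=[\cP/\widetilde T]$ is a $G$-banded gerbe over $\widetilde B$. The coordinate characters of $\widetilde T$ give line bundles $\cL_i$ on it. This is a twist, which need not be neutral, and its toric stack bundle is
$$[(\cP\times Z)/\widetilde T]=\cX\times_B\widetilde B.$$
By Corollary \ref{bundle}, the rational orbifold Chow ring of this stack is the quotient ring in the theorem. The group $W$ permutes the $\cL_i$ and the coordinates $z_i$, and it acts on the band through its action on $G$. So the map (\ref{Phi}) is $W$-equivariant.

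The projection $\cX\times_B\widetilde B\to\cX$ is smooth and preserves stabilizers. Hence pullback along it respects orbifold products. It remains to show that
$$A^*(I\cX)_\Q=A^*(I\cX\times_B\widetilde B)_\Q^W.$$
By \cite{V} we may replace $I\cX$ by its coarse space $C$. The claim then reads $A^*_H(C\times_BP)_\Q=A^*_T(C\times_BP)^W_\Q$, where $A^*$ denotes Chow groups graded by codimension. For connected reductive $H$ this is \cite[Proposition 6]{EG}. In general, replace $H$ by a Levi subgroup containing $T$, which changes neither the equivariant Chow groups nor $W$. Then apply the connected case and take invariants under the group of components.
\end{proof}

\end{document}
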